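\documentclass[11pt]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[a4paper,margin=2.3cm]{geometry}
\usepackage[colorlinks=true]{hyperref}
\newcommand{\E}{\mathbb{E}}
\renewcommand{\P}{\mathbb{P}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eps}{\varepsilon}
\newcommand{\CM}{\mathrm{CM}}
\newcommand{\op}{o_{\mathbb P}}
\newcommand{\Op}{O_{\mathbb P}}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}

\title{\textsc{Flux and critical window for parking on trees with a given degree sequence}}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We study parking on a uniform plane tree in which each vertex has a prescribed number of children and of arriving cars. We give an explicit formula for the macroscopic flux of outgoing cars and locate the phase transition with no variance assumption. We then obtain the joint scaling limit of the flux and of the component sizes in the critical window, for light and heavy tails. This proves the critical exponents conjectured by Contat \cite{Con23}.
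\end{abstract}

\section{Introduction}

Lackner and Panholzer \cite{LP} discovered a phase transition for parking on random trees. It was located for critical Bienaym\'e--Galton--Watson trees in \cite{Con22,CH,GP}, and then for trees with given degrees by Contat \cite{Con23}, who coupled the model with a frozen configuration model. These results say when a positive fraction of the cars fails to park. For Cayley trees with uniform arrivals, one also knows the value of this fraction \cite{GP,HV} and the scaling limit in the critical window \cite{CC}. We answer both questions for general degrees and arrivals.

\paragraph{Parking on trees with given degrees.}
For each $n$, let $(i_v,a_v)_{1\le v\le n}$ be non-negative integers with $\sum_v i_v=N:=n-1$. Let $T(\mathbf i)$ be uniform among the $(n-1)!$ labeled rooted plane trees in which $v$ has $i_v$ children. The vertex $v$ receives $a_v$ cars. A car takes the first empty vertex on its way to the root, and leaves the tree if there is none. The number $\varphi_n$ of cars that leave is the \emph{flux}. It does not depend on the order of the cars, and neither does the set of occupied vertices.

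The edges from the occupied vertices to their parents split the vertex set into \emph{nearly parked components}. If the root is occupied, we call its component the \emph{root cluster} and write $B_n$ for its size. Otherwise $B_n=0$. The sizes of the remaining components, in non-increasing order, form the sequence $\mathbf C_n$.

We always assume the weak convergence
\begin{equation}\label{Hconv}\tag{$H_{\rm conv}$}
\frac1n\sum_v\delta_{(i_v,a_v)}\longrightarrow\lambda,
\end{equation}
where $\lambda$ is the law of a pair $(I,A)$ with $\P(I=1)<1$. By Fatou's lemma $\E[I]\le1$. With the convention $\infty\cdot0=0$, put
\[
m=\E[A],\quad \bar m=\E[IA],\quad \Sigma^2=\E[I(I-1)],\quad \Lambda^2=\E[A(A-1)],\quad \rho=\bar m+\Sigma\Lambda .
\]

\begin{theorem}\label{thm:flux}
Under \eqref{Hconv}, the proportion of empty vertices converges in probability to
\begin{equation}\label{eq:p}
p_\lambda=\sup_{0\le y<1}\ \min_{0\le x\le1}\ \frac{\E[x^Iy^A]-xy}{1-y}.
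\end{equation}
In particular, if $\frac1n\sum_va_v\to m$, then $\varphi_n/n\to C_\lambda:=m-1+p_\lambda$ in probability. When $\E[I]=1$, we have $C_\lambda=0$ if and only if $\rho\le1$.
\end{theorem}

The last assertion is \cite[Theorem 2]{Con23} when $\Sigma<\infty$, $m\le1$, $\bar m\le1$, and the conditional means and variances of $A$ given $I$ are bounded. The constant $C_\lambda$ is not computed there. The threshold $\rho=1$ is that of Kryven \cite{Kry} for the giant weak component of the oriented configuration model.

\paragraph{Critical degree sequences.}
Define $\bar m_n,\Sigma_n,\Lambda_n,\rho_n$ as above, with $\E$ replaced by $\frac1N\sum_v$. Set
\[
\alpha=\frac{\Lambda}{\Sigma+\Lambda},\qquad\beta=\frac{\Sigma}{\Sigma+\Lambda},\qquad\theta=\alpha+\beta m,\qquad w_v=\alpha i_v+\beta a_v,
\]
and label the vertices so that $w_1\ge w_2\ge\cdots$. The hypothesis $(H_{\rm crit})$ consists of \eqref{Hconv} and the following conditions, for some scale $r_n>0$.
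\begin{itemize}
\item[(a)] We have $\frac1n\sum_v(i_v+a_v)^2\to\E[(I+A)^2]<\infty$, with $\Sigma>0$, $\Lambda>0$ and $m<1$.
\item[(b)] For every $j$ we have $w_j/r_n\to c_j$, and
\[
r_n^{-3}\Big(\sum_vw_v(w_v-1)^2+\alpha^2\beta(1-m)n\Big)\longrightarrow\kappa+\sum_jc_j^3<\infty,
\]
where $\kappa\ge0$, and either $\kappa>0$ or $\sum_jc_j^2=\infty$.
\item[(c)] We have $2\alpha\beta(\rho_n-1)\,n/r_n^2\to\tau\in\mathbb R$.
\end{itemize}
If $r_n^3$ is taken equal to the bracket, the limits in (b) always exist along a subsequence. Condition (c) defines the critical window. We write
\[
r=r_n,\qquad b=n/r,\qquad\eps=r^2/n .
\]
We give the cars independent arrival times, uniform on $[\tau-2\alpha\beta/\eps,\tau]$, and write $\mathbf C_n(t),B_n(t),\varphi_n(t)$ for the state at time $t$. The final state is the one at time $\tau$.

\paragraph{Frozen coalescents.}
Let $\mathsf B$ be a Brownian motion and let $\xi_j$ be exponential variables of rates $c_j$, all independent. Following Aldous and Limic \cite{AL}, let $X_1(t)\ge X_2(t)\ge\cdots$ be the lengths of the excursions above its running infimum of
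\[
W^t(s)=\sqrt\kappa\,\mathsf B(s)+ts-\frac{\kappa s^2}2+\sum_jc_j\big(\one_{\xi_j\le s}-c_js\big),\qquad s\ge0.
\]
Start at time $u$ with $L$ white particles of masses $X_1(u),\dots,X_L(u)$ and a blue mass equal to $0$. Run the frozen dynamics of \cite{CC}: white particles of masses $x$ and $y$ merge at rate $xy$, and a white particle of mass $x$ is absorbed in the blue mass $B$ at rate $x(x+B)/2$. Let $\mathscr P^{u,L}(t)$ be the triple formed by the ranked white masses, the blue mass, and half the integral of the blue mass over $[u,t]$.

\begin{theorem}\label{thm:crit}
Assume $(H_{\rm crit})$. As $L\to\infty$ and then $u\to-\infty$, the process $\mathscr P^{u,L}$ converges in law to a process $(\mathscr C,\mathscr B,\mathscr D)$, and
\[
P_n:=\Big(\frac{r_n}{\theta n}\,\mathbf C_n,\ \frac{r_n}{\theta n}\,B_n,\ \frac{\beta}{r_n}\,\varphi_n\Big)\xrightarrow[n\to\infty]{(d)}(\mathscr C,\mathscr B,\mathscr D).
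\]
Both convergences hold for the Skorokhod topology on every interval $[t_0,\tau]$, with values in $\ell^2\times\mathbb R^2$. For every $t\le\tau$, almost surely, $\mathscr D(t)=\frac12\int_{-\infty}^t\mathscr B(s)\,\mathrm ds$, and $\mathscr B(t)$, $\mathscr D(t)$ and all the $\mathscr C_j(t)$ are positive.
\end{theorem}

Thus the flux is of exact order $r_n$. The largest cluster of occupied vertices has size between $B_n$ and $\max(B_n,C_{n,1})$, so it is of exact order $n/r_n$. For Cayley trees with uniform arrivals we have $\beta=\theta=2/3$, $r_n=\frac23n^{1/3}$ and $(\kappa,\mathbf c)=(1,\mathbf 0)$, and we recover Theorem 1 of Contat and Curien \cite{CC}.

\paragraph{Random degree sequences.}
Both theorems apply to random sequences by conditioning. Let $\mathcal T$ be the Bienaym\'e--Galton--Watson tree in which the pairs (children, cars) are i.i.d.\ with law $\lambda$. Let $\mathcal T_n$ be this tree conditioned to have $n$ vertices, for the values of $n$ where this makes sense. Put $\omega=\alpha I+\beta A$.

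\begin{corollary}\label{cor}
Suppose that $\E[I]=1$, $\rho=1$, $\Sigma>0$, $\Lambda>0$ and $m<1$. In the two cases below, the final state on $\mathcal T_n$, rescaled as in Theorem \ref{thm:crit}, converges in law to $(\mathscr C,\mathscr B,\mathscr D)(\tau)$.
\begin{itemize}
\item[(i)] If $\E[(I+A)^3]<\infty$, take $r_n^3=n\big(\E[\omega(\omega-1)^2]+\alpha^2\beta(1-m)\big)$ and $(\kappa,\mathbf c,\tau)=(1,\mathbf 0,0)$. The components are of order $n^{2/3}$ and the flux is of order $n^{1/3}$.
\item[(ii)] If $\P(\omega>x)\sim c_0x^{1-\gamma}$ with $c_0>0$ and $\gamma\in(3,4)$, take $r_n=(c_0n)^{1/(\gamma-1)}$ and $\kappa=0$. The limit is then a mixture: the $c_j$, $j\geq1$, are the ranked atoms of a Poisson measure of intensity $(\gamma-1)x^{-\gamma}\mathrm dx$ on $(0,\infty)$, and
\[
\tau=\lim_{\eta\downarrow0}\Big(\sum_{j\ge1}c_j^2\one_{c_j>\eta}-\frac{\gamma-1}{\gamma-3}\,\eta^{3-\gamma}\Big).
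\]
The components are of order $n^{(\gamma-2)/(\gamma-1)}$ and the flux is of order $n^{1/(\gamma-1)}$.
\end{itemize}
\end{corollary}

The exponents $2/3$, $1/3$ and $(\gamma-2)/(\gamma-1)$ were conjectured in \cite[Section 4]{Con23}. The universality results of \cite{Chen,CC2} concern a different object, namely trees conditioned to be fully parked.

The conditions $\Lambda>0$ and $m<1$ exclude only two trivial critical cases. If $\Lambda=0$, then $A\le1$ and the flux is $0$. If $\Lambda>0$ and $m\ge1$, then $\mathrm{Var}(A)\le\Lambda^2$, so the Cauchy--Schwarz inequality gives $\rho\ge m$. Equality forces $I+A=2$, and then the flux is $1$.

\paragraph{Methods.}
Theorem \ref{thm:flux} comes from the generating function equation of Goldschmidt and Przykucki \cite{GP}, treated by a convex version of the kernel method \cite{BMJ}. For Theorem \ref{thm:crit} we use the coupling of \cite{Con23}. We first find the scaling limit of the weak components of the oriented configuration model, by an exploration in the spirit of \cite{Ald,AL,DHLS1,DHLS2,Jos}; see \cite{Cla} for a related two-type model. The weights $w_v$ reduce this exploration to one dimension. We then contract the components present at an early time into ``blobs'', as in \cite{BBSW}. The idea that freezing is governed by a finite skeleton of the unfrozen graph comes from \cite{CC}. We implement it by first moment bounds, which do not depend on the universality class.

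\section{The flux via a variational formula}

We use the following count \cite[Lemma 1]{Con23}. Give the vertex $v$ a set of $i_v$ \emph{in-legs}, one for each child. A forest with $k$ trees, built on these in-legs, has $(k-1)!$ completions into a tree. If $k\ge2$ and a given tree with $f$ free in-legs must contain the root, it has $f\,(k-2)!$ completions.

\begin{proof}[Proof of Theorem \ref{thm:flux}]
\emph{Reduction to $\mathcal T$.} Fix a plane tree $\mathfrak t$ with $k$ vertices, decorated with car arrivals. It has $n^k(\P(\mathcal T=\mathfrak t)+o(1))$ labelings compatible with $(\mathbf i,\mathbf a)$. Each one is the subtree of descendants of a vertex of $T(\mathbf i)$ with probability $(n-k)!/(n-1)!\sim n^{1-k}$. Two distinct such copies are disjoint, and two disjoint labelings both occur with probability $\sim n^{2-2k}$. By the second moment method, the proportion of vertices whose subtree is $\mathfrak t$ tends to $\P(\mathcal T=\mathfrak t)$. The tree $\mathcal T$ is a.s.\ finite, and the state of a vertex depends only on its subtree. Hence the proportion of empty vertices tends to $p:=\P(\text{the root of }\mathcal T\text{ stays empty})$. The statement on $\varphi_n$ follows by counting the cars.

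\emph{Computation of $p$.} Let $G(x,y)=\E[x^Iy^A]$ and $\Psi(x,y)=G(x,y)-xy$, which is convex in $x$. Let $F$ be the generating function of the flux of $\mathcal T$. The number of cars visiting the root has generating function $G(F(y),y)$, whence
\begin{equation}\label{eq:cat}
\Psi(F(y),y)=p(1-y),\qquad0\le y\le1.
\end{equation}
So $h(y):=\min_{x\in[0,1]}\Psi(x,y)/(1-y)$ satisfies $h\le p$.

The function $\Delta(y)=\partial_x\Psi(F(y),y)$ is continuous on $[0,1]$, with $\Delta(0)\ge0$ and $\Delta(1)=\E[I]-1$. If $\Delta(y)=0$ for some $y<1$, then $F(y)$ minimizes $\Psi(\cdot,y)$ and $h(y)=p$. Otherwise $\Delta>0$ on $[0,1)$, so that $\E[I]=1$. Differentiating \eqref{eq:cat} gives
\[
p=F(y)-\partial_yG(F(y),y)-\Delta(y)F'(y)\le F(y)-\partial_yG(F(y),y).
\]
Letting $y\uparrow1$, we get $p\le1-m$.

It remains to see that $\sup h\ge1-m$ whenever $\E[I]=1$ and $m<\infty$. We have $\Psi(x,1)>0=\Psi(1,1)$ for $x<1$, so any minimizer $x_y$ of $\Psi(\cdot,y)$ tends to $1$ as $y\uparrow1$. By Jensen's inequality, $h(y)\ge x_y(y^m-y)/(1-y)\to1-m$. This proves \eqref{eq:p}.

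\emph{The threshold.} Suppose $\E[I]=1$, so that $\Sigma>0$ and $C_\lambda\ge0$. If $\Lambda=0$, every car parks where it arrives, so $C_\lambda=0$, and $\rho=\bar m\le1$. If $m=\infty$, then $C_\lambda=\rho=\infty$. In the remaining cases, write
\[
\Psi(1-u,1-v)=(1-m)v+Q(u,v)-uv,\qquad Q(u,v)=\E\big[(1-u)^I(1-v)^A-1+Iu+Av\big].
\]
By the Bonferroni inequalities, the integrand lies between $0$ and $\binom I2u^2+IAuv+\binom A2v^2$.

Assume $\rho\le1$ and put $v_0=\Sigma/\Lambda$. For $0<v\le v_0\wedge1$, the choice $u=v/v_0$ gives $Q(u,v)\le\rho uv$, hence $h(1-v)\le1-m$. If $v_0<v\le1$, then $0\le\Psi(0,1-v)\le\Psi(0,1-v_0)\le(1-m)v_0$, and again $h(1-v)\le1-m$. Thus $C_\lambda=0$.

Conversely, assume $C_\lambda=0$ and take $u=1-F(1-v)$, which tends to $0$ with $v$. Then \eqref{eq:cat} reads $Q(u,v)=uv$. Let a subscript $K$ indicate that expectations are restricted to $\{I+A\le K\}$, with $K$ so large that $\Sigma_K,\Lambda_K>0$. As $v\downarrow0$,
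\[
uv\ge Q_K(u,v)=(1+o(1))\big(\tfrac12\Sigma_K^2u^2+\bar m_Kuv+\tfrac12\Lambda_K^2v^2\big).
\]
The last bracket is positive and at least $\rho_Kuv$. Hence $\rho_K\le1$, and we let $K\to\infty$.
\end{proof}

\section{The oriented configuration model in the critical window}

From now on we assume $(H_{\rm crit})$ and take $n$ large. The letter $C$ denotes constants independent of $n$. Put $d_v=i_v+a_v$. Condition (a) gives $\max_vd_v=o(\sqrt n)$, so (b) yields
\begin{equation}\label{eq:scales}
\sum_vd_v^2\le Cn,\qquad\sum_vd_v^3\le Cr^3,\qquad n\le Cr^3,\qquad\eps\to0.
\end{equation}
In particular $\rho=1$, $1/r\le C\eps$ and $\eps\ge n^{-1/3}/C$. Note also that $b\eps=r$. A car arrives after time $t$ with probability
\[
q(t)=\frac{(\tau-t)\eps}{2\alpha\beta}.
\]

\subsection{Coupling with parking}

View the cars as \emph{out-legs}, and choose a uniform injection from the cars to the $N$ in-legs, independently of the arrival times. This is possible because $m<1$. Each car becomes an edge, oriented from its arrival vertex to its target. Let $\CM(t)$ be the multigraph formed by the cars that have arrived by time $t$. Paths, cycles and components ignore orientations, and loops and double edges count as cycles.

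The \emph{frozen rule} applies to any oriented multigraph with ordered edges. We examine the edges in order. The components of the edges kept so far are called \emph{clusters}. A cluster is blue if it contains a cycle, and white otherwise. An edge is discarded if its source is blue, and kept otherwise. The next statement is the coupling of \cite{Con23}, in a form where the frozen graph is a subgraph of $\CM(t)$.

\begin{lemma}\label{lem:coupling}
Apply the frozen rule to $\CM$. The process formed by the sizes of the white clusters, the number of blue vertices and the number of discarded edges has the law of $(\mathbf C_n,B_n,\varphi_n)$.
\end{lemma}

\begin{proof}
Condition on the arrival times. In the tree, reveal the parent of a vertex when a car parks on it. Suppose that $j$ cars have parked. If the next car arrives in the root cluster, it leaves. Otherwise it parks at the empty bottom vertex of its component. By the count recalled in Section 2, this vertex is attached to any given free in-leg of another component, other than the root cluster, with probability $1/(N-j)$. With the remaining probability, its component joins or becomes the root cluster.

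In the graph, reveal the targets of the kept edges only. After $j$ kept edges, the next target is uniform among the $N-j$ in-legs not yet revealed. In both models a component $D$ of the relevant kind is a tree with $1+\sum_{v\in D}(i_v-1)$ free in-legs. The transition probabilities therefore agree.
\end{proof}

Given a time $t$, we call the components of $\CM(t)$ \emph{blobs} and rank them by decreasing size. The cars arriving after $t$ are \emph{late}. The blob $j$ has $n_j$ vertices, $f_j$ free in-legs and $e_j$ late cars. We call all these objects its \emph{marks}. A vertex or a free in-leg has \emph{mass} $1/b$, and a late car has mass $1/r$. Let $y_j$ be the total mass of the blob $j$. Let $z_j\le y_j^2$ be the sum, over the ordered pairs of \emph{distinct} marks of this blob, of the product of their masses.

\subsection{Counting paths}\label{sec:paths}

We count paths as in \cite{Jan}. Consider any degree sequence with $N'\sim n$ in-legs and at most $N'$ out-legs. Define $\bar m',\Sigma',\Lambda',\rho'$ by dividing the sums by $N'$, and assume that $\Sigma',\Lambda'$ stay in a compact subset of $(0,\infty)$.

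A possible path with $k$ edges and given first and last legs is specified by an entry leg and an exit leg at each interior vertex. The type of an entry leg is opposite to that of the previous exit leg. The number of choices is thus at most an entry of
\[
(N')^{k-1}\begin{pmatrix}\bar m'&\Sigma'^2\\ \Lambda'^2&\bar m'\end{pmatrix}^{k-1}.
\]
This is at most $C(N'\rho')^{k-1}$, because $(\Sigma',\Lambda')$ is an eigenvector for $\rho'$. If the edges are retained independently with probability $1-q$, then $k\le2\sqrt n$ given edges are all present with probability at most $C((1-q)/N')^k$.

Suppose that $(1-q)\rho'\le1-\delta$ with $\delta\ge\eps$. A simple path with $\lfloor\sqrt n\rfloor$ edges then exists with probability at most $Cn(1-\eps)^{\sqrt n-2}\to0$. Moreover,
\begin{equation}\label{eq:paths}
\E\big[\#\{\text{paths of length}\le\sqrt n\text{ with given first and last legs}\}\big]\le\frac C{n\delta}.
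\end{equation}

Since $\rho_n-1=O(\eps)$, we can fix $t_*<\tau$ such that $1-(1-q(t))\rho_n\ge q(t)/2\ge\eps$ for all $t\le t_*$. Let $\mathcal E$ be the event that $\CM(t_*)$ has no simple path with $\lfloor\sqrt n\rfloor$ edges, so that $\P(\mathcal E)\to1$.

\begin{lemma}\label{lem:cycles}
Fix $u<t\le t_*$. Let $\Phi_n(t)$ count the cars which arrive before time $t$ at a vertex already connected to a cycle in $\CM$. Let $y_{\rm bad}$ be the total mass of the blobs of time $t$ which contain a cycle of $\CM(u)$. With $C$ independent of $t$ and $u$,
\[
\E[\Phi_n(t);\mathcal E]\le\frac{Cr}{\tau-t},\qquad\E[y_{\rm bad};\mathcal E]\le\frac{C(1+\tau-t)}{\tau-u}.
\]
\end{lemma}

\begin{proof}
Let $u'\le t'\le t_*$. If $v$ is connected in $\CM(t')$ to a cycle of $\CM(u')$, there are two cases. Either the cycle uses two legs of $v$, or a path leaves $v$ and first meets the cycle at a vertex where three legs are used. In the second case the path and the cycle are edge-disjoint, so the above bounds multiply. Such a configuration, with both lengths at most $\sqrt n$, therefore exists with probability at most
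\begin{equation}\label{eq:lollipop}
C\Big(\frac{d_v^2}{nq(u')}+\frac{d_vr^3}{n^2q(t')q(u')}\Big).
\end{equation}
The bound still holds given that a specified car has not yet arrived, since this only deletes one edge. Taking $u'=t'$ and integrating over the arrival time of each car, we get
\[
\E[\Phi_n(t);\mathcal E]\le C\sum_va_v\int_{q(t)}^1\Big(\frac{d_v^2}{nx}+\frac{d_vr^3}{n^2x^2}\Big)\mathrm dx\le\frac{Cr^3}{nq(t)}\le\frac{Cr}{\tau-t}.
\]
For $(u',t')=(u,t)$, the bound \eqref{eq:lollipop} is at most $Cd_v/(r(\tau-u))$, because $d_v\le Cr$. Multiplying by $(1+i_v)/b+a_vq(t)/r$ and summing over $v$ gives the second estimate.
\end{proof}

\subsection{Scaling limit of the weak components}

We use the following facts from \cite[Theorems 2 and 4, Proposition 14]{AL}, valid for $(\kappa,\mathbf c)$ as in (b). The sequence $X(t)$ is a.s.\ in $\ell^2$. We have $W^t(s)\to-\infty$ in probability as $s\to\infty$, and $\P(W^t(s)=\inf_{[0,s]}W^t)=0$ for $s>0$. Finally,
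\begin{equation}\label{eq:AL}
|t|\sum_jX_j(t)^2\xrightarrow[t\to-\infty]{(\P)}1.
\end{equation}
In particular the excursions cover Lebesgue-almost all of $\mathbb R_+$, so $\sum_jX_j(t)=\infty$ and every $X_j(t)$ is positive.

\begin{proposition}\label{prop:static}
Fix $t\le\tau$. The blobs of time $t$ satisfy, for every $L$,
\[
\Big(\frac{n_j}b,\frac{f_j}b,\frac{e_j}r\Big)_{j\le L}\xrightarrow[n\to\infty]{(d)}\Big(\theta X_j(t),\ \beta(1-m)X_j(t),\ \frac{\tau-t}{2\beta}X_j(t)\Big)_{j\le L}.
\]
Moreover $\lim_{L\to\infty}\limsup_n\P(\sum_{j>L}z_j>\eta)=0$ for every $\eta>0$.
\end{proposition}

\begin{proof}
\emph{Step 1: removing the late cars.} Let $\ell_v\sim\mathrm{Bin}(a_v,q)$ count the late cars at $v$, where $q=q(t)$. Consider a sum $\sum_v\phi_v(\ell_v)$ in which $\phi_v$ is $Cd_v$-Lipschitz. By the Efron--Stein inequality, its variance is at most $Cq\sum_vd_v^3=o(r^4)$. Hence removing the late cars turns $\bar m_n$ and $\Lambda_n$ into $(1-q)\bar m_n+\op(\eps)$ and $(1-q)\Lambda_n+\op(\eps)$. The same bound and $\alpha\bar m+\beta\Lambda^2=\alpha$ give the first two estimates below. The last two follow from first moments:
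\begin{equation}\label{eq:late}
\begin{gathered}
\sum_v\ell_v(w_v-\beta\ell_v)=\Big(\frac{\tau-t}{2\beta}+\op(1)\Big)r^2,\qquad\sum_v\ell_vd_v\le(C+\op(1))r^2,\\
\sum_v\ell_vd_v^2=\op(r^3),\qquad\sum_v\ell_v(\ell_v-1)=\op(r^2).
\end{gathered}
\end{equation}
It follows that $(i_v,a_v-\ell_v)$ satisfies $(H_{\rm crit})$ in probability, with $t$ in place of $\tau$. By passing to subsequences and conditioning on the set of late cars, we may treat all these estimates as deterministic.

In the rest of this proof, $a_v,d_v,\rho_n,\dots$ refer to the thinned sequence. We add $N-\sum_va_v\sim(1-m)n$ \emph{dummy} vertices with one out-leg and no in-leg, and match them uniformly to the free in-legs. We now have a uniform matching of $N$ out-legs with $N$ in-legs. Sums over $v$ include the dummies.

We also redefine $w_v=\alpha_ni_v+\beta_na_v$, where $\alpha_n=1-\beta_n=\Lambda_n/(\Sigma_n+\Lambda_n)$, and rank the vertices again. By \eqref{eq:scales}, condition (b) now says that $w_j/r\to c_j$ and $r^{-3}\sum_vw_v(w_v-1)^2\to\kappa+\sum_jc_j^3$. Since $\alpha_n\Sigma_n=\beta_n\Lambda_n$, we have
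\begin{equation}\label{eq:eigen}
\sum_vi_v(w_v-1)=\beta_nN(\rho_n-1),\quad\sum_va_v(w_v-1)=\alpha_nN(\rho_n-1),\quad\sum_vw_v(w_v-1)=(t+o(1))r^2.
\end{equation}

\emph{Step 2: the exploration.} The unmatched legs of the discovered vertices are called \emph{active}. At step $k$, if there is an active leg, we choose one, draw a uniform unmatched leg of the opposite type, and match them. If there is none, we start a new component by drawing a uniform unmatched in-leg, which we do not match. In both cases, if the drawn leg belongs to an undiscovered vertex $v$, then $v$ is discovered and we set $k_v=k$. Put
\[
S_k=\sum_{v:\,k_v\le k}w_v-k.
\]
Let $J_k$ count the components started by step $k$. Give weight $\alpha_n$ to in-legs and $\beta_n$ to out-legs. The active legs then have total weight $S_k+J_k$. So the $j$th component is completed when $S$ first reaches $-j$, and $S>-j$ before that time.

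The estimates below are uniform over $k\le Mb$, for any fixed $M$. Let $N_k\in[N-k,N]$ be the number of unmatched in-legs before step $k$. Let $p_{v,k}$ be $i_v/N_k$ or $a_v/N_k$, according to the type drawn at step $k$. This type is predictable. With $h_v(k)=\sum_{l\le k}p_{v,l}$, write
\[
\one_{k_v\le k}=h_v(k)+\mathsf M_v(k)-R_v(k),\qquad R_v(k)=h_v(k)-h_v(k\wedge k_v),
\]
so that $\mathsf M_v$ is a martingale. Both $h_v(k)$ and $\P(k_v\le k)$ are at most $Cd_v/r$, and at most one vertex is discovered per step. Doob's inequality gives, for all real numbers $g_v$,
\begin{equation}\label{eq:doob}
\E\sup_{k\le Mb}\Big|\sum_vg_v\big(\one_{k_v\le k}-h_v(k)\big)\Big|\le C\,\mathrm{Err}(g),\qquad\mathrm{Err}(g)=\Big(\frac{\sum_vg_v^2d_v}r\Big)^{1/2}+\frac{\sum_v|g_v|d_v^2}{r^2}.
\end{equation}

Take $g_v=w_v$. By \eqref{eq:eigen}, $\sum_vw_vp_{v,l}=1+O(\eps)$, so $S_k=\Op(r)$. Hence $J_k$ and the number of active legs are $\Op(r)$. The number of steps which draw an active leg is therefore $\Op(br/n)=\Op(1)$.

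Next take $g_v=i_v$. The discovered vertices carry $k+\Op(r)$ in-legs. If $k^{\rm in}$ of the first $k$ steps draw an in-leg, we get
\[
k=k^{\rm in}(1+\Sigma^2)+(k-k^{\rm in})\bar m+\op(b).
\]
As $1-\bar m=\Sigma\Lambda$, this means that
\begin{equation}\label{eq:types}
k^{\rm in}=\alpha k+\op(b).
\end{equation}
Thus $h_v(k)=w_vk/n+\op(1)\,d_v/r$ uniformly in $v$, and
\begin{equation}\label{eq:lln}
\sum_{v:\,k_v\le k}g_v=\frac kn\sum_vg_vw_v+\op\Big(\frac{\sum_v|g_v|d_v}r\Big)+\Op(\mathrm{Err}(g)).
\end{equation}

\emph{Step 3: convergence of the walk.} Choose $H_n\to\infty$ so slowly that $H_n\le\log n$ and $\sum_{j\le H_n}|w_j(w_j-1)^2/r^3-c_j^3|\to0$. Call the vertices $j\le H_n$ \emph{heavy}, and the others \emph{light}. Light vertices have degree $o(r)$, and $\sum_{\rm heavy}d_v^2=O(H_nr^2)$. Using \eqref{eq:eigen}, we get
\[
\sum_{\rm light}w_v(w_v-1)^2=(\kappa+o(1))r^3,\qquad\sum_{\rm light}w_v^2(w_v-1)=(\kappa+o(1))r^3.
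\]
If $g$ is supported on light vertices and $|g_v|\le Cd_v^2$, the total error in \eqref{eq:lln} is $\op(r^2)$. For $k=\lfloor sb\rfloor$, write
\[
S_k=\sum_v(w_v-1)h_v(k)-\sum_{\rm light}(w_v-1)R_v(k)+\sum_{\rm light}(w_v-1)\mathsf M_v(k)+\sum_{\rm heavy}(w_v-1)\big(\one_{k_v\le k}-h_v(k)\big)+\Op(1).
\]

The first sum is $r(ts+\op(1))$, by \eqref{eq:eigen} and \eqref{eq:types}.

By \eqref{eq:lln}, the increment of the second sum at step $l$ is $\frac l{n^2}\sum_{\rm light}i_vw_v(w_v-1)+\op(\eps)$ if an in-leg is drawn. Otherwise it is the same with $a_v$ in place of $i_v$. By \eqref{eq:types} and a summation by parts, the second sum is $r(\kappa s^2/2+\op(1))$.

The third sum is a martingale with increments $o(r)$, obtained by centering the variables $\sum_{\rm light}(w_v-1)\one_{k_v=l}$. Their conditional means are $\Op(H_n\eps)$ by \eqref{eq:eigen} and \eqref{eq:lln}, so the squares of these means add up to $\op(r^2)$. Moreover,
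\[
\E\sum_{\rm light}d_v^3\one_{k_v\le Mb}\le\frac Cr\sum_{\rm light}d_v^4=o(r^3).
\]
So the conditional second moments add up to $\sum_{\rm light}(w_v-1)^2h_v(k)+\op(r^2)=r^2(\kappa s+\op(1))$.

For the fourth sum, fix $H$. By \eqref{eq:doob}, the terms $H<j\le H_n$, divided by $r$, are negligible as $n\to\infty$ and then $H\to\infty$. The same holds for the tail of the series in $W^t$. For $j\le H$, extend $\one_{k_j\le k}$ to a counting process by tossing an extra coin of success probability $p_{j,l}$ at each step $l>k_j$. Its compensator $h_j(k)$ tends to $c_js$, and the conditional probabilities of simultaneous jumps add up to $O(1/b)$. Consider the vector formed by these $H$ processes and the third sum divided by $r$. Its predictable characteristics converge in probability to those of independent Poisson processes of rates $c_j$ and an independent $\sqrt\kappa\,\mathsf B$. It therefore converges in law to this vector \cite[Section VIII.2]{JS}.

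We conclude that $(S_{\lfloor sb\rfloor}/r)_{s\ge0}$ converges in law to $W=W^t$ for the Skorokhod topology.

\emph{Step 4: the explored components.} The running infimum $\underline W$ is continuous, since $W$ has no negative jumps. Realize $\xi_j$ as the first jump of a Poisson process $\mathsf N_j$ of rate $c_j$, and put
\[
\widetilde W(s)=\sqrt\kappa\,\mathsf B(s)+ts+\sum_jc_j(\mathsf N_j(s)-c_js).
\]
Then $\widetilde W-W$ is non-decreasing, and $\widetilde W$ is a spectrally positive L\'evy process of unbounded variation. Such a process is quasi-left-continuous and enters $(-\infty,0)$ immediately \cite[Chapters I and VII]{Ber}.

For rational $s>0$, let $\sigma$ be the limit as $\eta\downarrow0$ of the first time after $s$ when $W\le\underline W(s)+\eta$. By the two properties above, $W$ a.s.\ does not jump at $\sigma$, and goes strictly below $\underline W(s)$ immediately afterwards. Recall that the excursions have full measure. It follows that they are exactly the maximal intervals on which $\underline W$ is constant, and that $W-\underline W$ is bounded away from $0$ on compact subsets of their interiors.

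Use a Skorokhod representation, and fix an excursion $(s_1,s_2)$ and a small $\eta>0$. For large $n$, no component is completed during the rescaled interval $[s_1+\eta,s_2-\eta]$. On the other hand, one is started within $\eta$ of each endpoint, since the minimum of $S$ decreases there by an amount of order $r$ (or $s_1=0$). Let $\sigma_n$ be the first completion time after $Mb$. Then $\sigma_n/b$ converges to the right end of the excursion containing $M$. The ranked durations of the components explored before $\sigma_n$, divided by $b$, converge in $\ell^1$ to the ranked excursion lengths up to that point.

Apply \eqref{eq:lln}, on a longer time interval, to the indicator of the original vertices, to that of the dummies, and to $g_v=\ell_v$ with the help of \eqref{eq:late}. Uniformly over these components, one explored in $k$ steps has
\begin{equation}\label{eq:prop}
n_j=\theta k+\op(b),\qquad f_j=\beta(1-m)k+\op(b),\qquad e_j=\frac{\tau-t}{2\beta}\,\eps k+\op(r).
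\end{equation}
Their total mass is $\Op(1)$ for the same reason.

\emph{Step 5: the other components.} Given the exploration up to $\sigma_n$, the undiscovered vertices carry a uniform matching with $N'\sim n$ legs of each type. Its parameters satisfy $\Sigma'\to\Sigma$ and $\Lambda'\to\Lambda$, because $\sum_{k_v\le\sigma_n}d_v^2=\Op(r^2)$. Expanding $w_v^2$ gives
\[
\sum_{k_v>\sigma_n}w_v(w_v-1)=N'\big((\alpha_n\Sigma'-\beta_n\Lambda')^2+2\alpha_n\beta_n(\rho'-1)\big).
\]
We bound the left side by \eqref{eq:eigen}, by \eqref{eq:lln} for the light vertices, and by $w_j(w_j-1)\ge-1$ for $H<j\le H_n$. This yields
\[
2\alpha_n\beta_nN'(\rho'-1)\le r^2\Big(t-\kappa M-\sum_{j\le H}c_j^2\one_{k_j\le Mb}+\op(1)\Big).
\]
Let $\chi>1$. Since $\kappa>0$ or $\sum_jc_j^2=\infty$, for all large $M$ we have $\rho'\le1-\chi\eps$ with asymptotic probability at least $1-1/\chi$.

On this event we bound the sum of the $z_j$ over the unexplored blobs. Let each dummy carry the mark of its in-leg, so that $v$ carries the mass $g_v=1/b+\ell_v/r$. By \eqref{eq:late}, pairs of marks on the same vertex contribute $o(1)$, and $\sum_vg_vd_v\le Cr$. By Section \ref{sec:paths}, with high probability all other pairs are joined by paths of length at most $\sqrt n$. By \eqref{eq:paths}, the conditional mean of the contribution of such pairs is at most
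\[
\frac{C(\sum_vg_vd_v)^2}{n\chi\eps}\le\frac C\chi.
\]
So the unexplored blobs contribute a negligible amount to $\sum_jz_j$, as $n\to\infty$ and then $M\to\infty$. Since $n_j(n_j-1)\le b^2z_j$, they are all small, and the first claim follows from Step 4.

By \eqref{eq:prop}, the explored blobs of rank $j>L$ satisfy $y_j\le Cn_L/b+\op(1)$. Their total mass is tight for fixed $M$, and $X_L(t)\to0$ as $L\to\infty$. This gives the second claim.
\end{proof}

\section{From the configuration model to its frozen version}

Fix $t_0<\tau$, and write $\|\cdot\|$ for the uniform norm on $[t_0,\tau]$. By Lemma \ref{lem:coupling}, we may define $P_n$ by applying the frozen rule to $\CM$.

For $u<t_0$, let $\Gamma$ be the multigraph whose vertices are the blobs of time $u$ and whose edges are the late cars. Let $\Gamma[L]$ be the subgraph induced by $[L]=\{1,\dots,L\}$. We introduce two approximations of $P_n$, with the same normalization and with sizes counted in original vertices.
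\begin{itemize}
\item The process $P_n^u$ is obtained by applying the frozen rule to $\Gamma$. All blobs are initially white.
\item The process $P_n^{u,L}$ is obtained by applying the rule to $\Gamma[L]$. Its third coordinate counts all the late cars of the blobs $j\le L$ which arrive while their blob is blue, whatever their targets.
\end{itemize}

Given $\CM(u)$, the late cars are injected uniformly into the $f\sim(1-m)n$ free in-legs. Thus $k$ given pairs (late car, free in-leg) are all matched with probability at most
\[
\frac1{f(f-1)\cdots(f-k+1)}\le\Big(\frac{\mathrm e}f\Big)^k\le\Big(\frac{C_0}{rb}\Big)^k
\]
for a constant $C_0\ge1$. A path of $\Gamma$ uses two distinct marks in each interior blob. In a first moment bound on paths, each edge therefore contributes a factor $C_0$, each interior blob $j$ a factor $z_j$, and each end blob $j$ a factor $y_j$. Put
\[
\zeta_K=C_0\sum_{j>K}z_j,\qquad Y_K=\sum_{j\le K}y_j.
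\]
By Proposition \ref{prop:static}, $Y_K$ is tight for each $K$, and $\zeta_K\to0$ in probability as $n\to\infty$ and then $K\to\infty$.

\subsection{Removing the small blobs}

\begin{lemma}\label{lem:small}
For all $u<t_0$ and $\eta>0$, we have $\lim_{L\to\infty}\limsup_n\P(\|P_n^u-P_n^{u,L}\|>\eta)=0$.
\end{lemma}

\begin{proof}
Let $K\le L$. We define two events and two variables.
\begin{itemize}
\item $\mathcal A_1$ is the event that some cycle of $\Gamma$ avoids $[K]$.
\item $\mathcal A_2$ is the event that some simple path or cycle from $[K]$ to $[K]$, with interior outside $[K]$, visits a blob $j>L$.
\item $U$ is the total mass of the marks whose blob can be reached from $[K]$ by a simple path which does not return to $[K]$, visits a blob $j>L$ (possibly its last one), and does not use the mark in question.
\item $U'$ is $b^{-2}$ times the sum of the squared sizes of the components of $\Gamma\setminus[K]$.
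\end{itemize}
Condition on $\CM(u)$ and suppose $\zeta_K\le1/2$. We sum over the number $k$ of visited blobs outside $[K]$, using $\sum_{k\ge1}\zeta_K^k\le2\zeta_K$ and $\sum_{k\ge1}k\zeta_K^{k-1}\le4$. This gives
\begin{equation}\label{eq:four}
\P(\mathcal A_1)\le2\zeta_K,\qquad\P(\mathcal A_2)\le4C_0Y_K^2\zeta_L,\qquad\E[U]\le4Y_K\zeta_L,\qquad\E[U']\le\eps+2\zeta_K.
\end{equation}
In the last two bounds, an end blob carrying a counted mark contributes $z_j$, since this mark differs from the one used by the path. The term $\eps=n/b^2$ comes from the pairs of equal vertices.

Assume that neither event occurs. Let $\Gamma_1$ be the union of the components of $\Gamma$ which meet $[K]$, and define $\Gamma_0$ likewise in $\Gamma[L]$. Repeatedly delete from $\Gamma_1$ the leaves outside $[K]$. As no cycle avoids $[K]$, every remaining edge lies on a simple path or cycle from $[K]$ to $[K]$ with interior outside $[K]$. It therefore lies in $\Gamma_0$. So $\Gamma_1$ is obtained from $\Gamma_0$ by grafting trees, each by a single edge, and the first blob of each grafted tree has rank larger than $L$.

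The grafted trees contain no cycle and create no connection between blobs of $\Gamma_0$. By induction on the edges, the frozen rule acts on $\Gamma_0$ in the same way in $P_n^u$ and in $P_n^{u,L}$.

A grafted edge pointing towards $\Gamma_0$ is never discarded: before it arrives, the cluster of its source is contained in a tree. All other late cars of the grafted blobs, and all their vertices, are counted in $U$.

Finally, the components of $\Gamma$ outside $\Gamma_1$, and those of $\Gamma[L]$ outside $\Gamma_0$, are trees in $\Gamma\setminus[K]$. They stay white and discard nothing. Since ranking does not increase $\ell^2$ distances, we obtain
\[
\|P_n^u-P_n^{u,L}\|\le C\big(U+\sqrt{U'}\big).
\]
We conclude from \eqref{eq:four}, choosing first $K$ and then $L$ large.
\end{proof}

\subsection{Forgetting the early cycles}

Let $\mathcal R_u$ be the union of the components of $\CM(\tau)$ which contain a cycle of $\CM(u)$, and let $|\mathcal R_u|$ be its number of vertices.

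\begin{lemma}\label{lem:early}
For all $\eta>0$, we have $\lim_{u\to-\infty}\limsup_n\P(|\mathcal R_u|/b+\|P_n-P_n^u\|>\eta)=0$.
\end{lemma}

\begin{proof}
Fix $t_1<t_*\wedge t_0$ and let $u<t_1$. In this proof, blobs, masses and $\Gamma$ refer to time $t_1$. Call a blob \emph{bad} if it contains a cycle of $\CM(u)$. By Lemma \ref{lem:cycles}, $y_{\rm bad}\to0$ in probability as $n\to\infty$ and then $u\to-\infty$.

Choose $K$, independently of $u$, so that $\zeta_K\le1/2$ with probability close to $1$, and work on this event. Since $X_K(t_1)>0$, the probability that $[K]$ contains a bad blob tends to $0$. Given the history up to time $t_1$, a path joins a bad blob outside $[K]$ to $[K]$ with probability at most $2C_0y_{\rm bad}Y_K$. If neither happens, $\mathcal R_u$ consists of the blobs reached from the bad ones while avoiding $[K]$. The total mass of the latter blobs has conditional mean at most
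\[
y_{\rm bad}\Big(1+2C_0\sum_jy_j^2\Big).
\]
The sum $\sum_jy_j^2\le\sum_jz_j+2n/b^2+\sum_je_j/r^2$ is tight. Hence the total mass $y(\mathcal R_u)$, which is at least $|\mathcal R_u|/b$, tends to $0$ in the same sense as $y_{\rm bad}$.

Outside $\mathcal R_u$, nothing is blue at time $u$, so the constructions of $P_n$ and $P_n^u$ agree there. In either construction, a discarded car arrives at a vertex already connected to a cycle in $\CM$. So at most $\Phi_n(t_1)+r\,y(\mathcal R_u)$ cars are discarded in $\mathcal R_u$, and
\[
\|P_n-P_n^u\|\le C\big(y(\mathcal R_u)+\Phi_n(t_1)/r\big).
\]
Let $n\to\infty$, then $u\to-\infty$, and finally $t_1\to-\infty$ using Lemma \ref{lem:cycles}.
\end{proof}

\subsection{The scaling limit}

\begin{proof}[Proof of Theorem \ref{thm:crit}]
\emph{Convergence.} Fix $u$ and $L$, and use a Skorokhod representation in Proposition \ref{prop:static}. Given $\CM(u)$, consider the numbers of edges $i\to j$ in $\Gamma[L]$, loops included. Their joint factorial moments converge to those of independent Poisson variables with means
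\[
\lim_n\frac{e_if_j}f=\frac{\tau-u}2X_i(u)X_j(u).
\]
The arrival times are i.i.d.\ and uniform on $[u,\tau]$. Applied to these Poisson edges, the frozen rule gives the dynamics of $\mathscr P^{u,L}$. By the Glivenko--Cantelli theorem, the blob $j$ receives $r(t'-t)X_j(u)/(2\beta)+\op(r)$ cars during $(t,t']$, uniformly in $u\le t\le t'\le\tau$. Hence $P_n^{u,L}\to\mathscr P^{u,L}$ in law.

The Skorokhod topology has a complete metric bounded by $\|\cdot\|$, and the associated Prokhorov distance $\mathrm d$ is complete. Suppose that laws satisfy $\mu_n^k\to\mu^k$ for each $k$, and $\lim_k\limsup_n\mathrm d(\mu_n,\mu_n^k)=0$. Then $(\mu^k)$ is a Cauchy sequence and $\mu_n\to\lim_k\mu^k$. Applying this with Lemma \ref{lem:small}, and then with Lemma \ref{lem:early}, proves both convergences.

The approximations are uniform and $\mathscr P^{u,L}$ has no fixed jump time, so the limit has none either. The limits for different $t_0$ are thus consistent. The identity $\mathscr D(t)-\mathscr D(t_0)=\frac12\int_{t_0}^t\mathscr B$ passes to the limit. Since $\varphi_n(t_0)\le\Phi_n(t_0)$, Lemma \ref{lem:cycles} shows that $\mathscr D(t_0)\to0$ as $t_0\to-\infty$.

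\emph{Positivity of $\mathscr B$ and $\mathscr D$.} Fix $t\le\tau$ and $\delta>0$. We claim that for some $\eta>0$, with asymptotic probability at least $1-\delta$, some component of $\CM(t)$ has a cycle and at least $\eta b$ vertices.

By \eqref{eq:AL}, there are integers $L_k$ such that $\sum_{j\le L_k}X_j(-2^{k+1})^2>2^{-k-2}$ with probability tending to $1$ as $k\to\infty$. Consider the corresponding event for the blobs of time $-2^{k+1}$, and condition on the past. By the Poisson approximation above, one of the $L_k$ largest blobs receives a loop before time $-2^k$ with probability at least $1-\mathrm e^{-1/8}-\op(1)$. Using a large fixed number of consecutive, sufficiently large values of $k$ proves the claim.

By Lemma \ref{lem:early}, choose $u$ so that $|\mathcal R_u|<\eta b$ with asymptotic probability at least $1-\delta$. The component given by the claim then avoids $\mathcal R_u$. Next choose $K,L$ so that $\mathcal A_1\cup\mathcal A_2$ has asymptotic probability at most $\delta$. Outside this event, all cycles of $\Gamma$ lie in $[L]$. The first cycle created in our component is kept by the frozen rule, and it turns a whole blob $j\le L$ of time $u$ blue. So $B_n(t)\ge n_L$ with asymptotic probability at least $1-3\delta$. Since $X_L(u)>0$ and $\delta$ is arbitrary, $\mathscr B(t)>0$ a.s. As $\mathscr B$ is non-decreasing, $\mathscr D(t)\ge\mathscr B(t-1)/2>0$.

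\emph{Positivity of $\mathscr C_j$.} Outside $\mathcal A_1$, the components of $\CM(t)$ with a cycle lie in $\mathcal R_u$ or in at most $K$ further components of $\CM(\tau)$. Their total size is therefore $\Op(b)$. But $\sum_iX_i(t)=\infty$. So for large $L$, with probability close to $1$, at least $j$ of the $L$ largest components of $\CM(t)$ are trees. These are white clusters, and hence $\mathscr C_j(t)>0$ a.s.
\end{proof}

\subsection{Bienaym\'e--Galton--Watson trees}

\begin{proof}[Proof of Corollary \ref{cor}]
Label $\mathcal T_n$ uniformly. Its pairs $(I_v,A_v)$ are then i.i.d.\ conditioned on $\sum_vI_v=n-1$, and given these pairs the tree is $T(\mathbf I)$. By the Skorokhod representation theorem, it suffices to prove that the quantities in $(H_{\rm crit})$ converge jointly in law.

Consider first unconditioned pairs. If $\E[(I+A)^{2p}]<\infty$ with $1<p<2$, the Marcinkiewicz--Zygmund law shows that $\bar m_n,\Sigma_n,\Lambda_n$ are within $\op(n^{1/p-1})$ of their limits. In case (i), the choice $p=3/2$ gives (c) with $\tau=0$. Conditions (a) and (b) follow from the law of large numbers and from $\max_v\omega_v=\op(n^{1/3})$.

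In case (ii), we use the identity
\[
2\alpha\beta\rho_n=\frac1N\sum_v\big(\omega_v^2-\alpha^2I_v-\beta^2A_v\big)-(\alpha\Sigma_n-\beta\Lambda_n)^2,
\]
in which each summand has mean $2\alpha\beta$. Taking $p$ just below $(\gamma-1)/2$ shows that the square is $\op(\eps)$. The linear sums fluctuate by $\Op(\sqrt n)=\op(r^2)$. Hence
\[
2\alpha\beta(\rho_n-1)/\eps=r^{-2}\sum_v(\omega_v^2-\E[\omega^2])+\op(1).
\]
The point process $\sum_v\delta_{\omega_v/r}$ converges to $\sum_j\delta_{c_j}$. By the classical truncation argument for stable limits \cite[Chapter 7]{Res}, the last display converges jointly with it to $\tau$, and $r^{-3}\sum_v\omega_v^3$ to $\sum_jc_j^3$. As $n=o(r^3)$, we obtain (b) with $\kappa=0$.

It remains to add the conditioning. Fix $\delta\in(0,1/2]$. By the local limit theorem, the first $\lfloor(1-\delta)n\rfloor$ conditioned pairs have density
\[
\psi_\delta\Big(n^{-1/2}\sum_{v\le(1-\delta)n}(I_v-1)\Big)+o(1)
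\]
with respect to the i.i.d.\ law, where $\psi_\delta$ is bounded and continuous and the error is uniform. In particular, each half of the sequence has a bounded density. All the $\op$ and $\Op$ estimates on sums and maxima therefore transfer, by splitting the sequence in two. This settles (i).

In (ii), the argument of $\psi_\delta$ is asymptotically independent of the point process and of the two stable sums, since the Gaussian and Poissonian parts of an infinitely divisible limit are independent. So the conditioning does not change their limit for the first $\lfloor(1-\delta)n\rfloor$ pairs. The other pairs belong to the second half, whose density is bounded, so their contribution is negligible as $\delta\to0$.
\end{proof}

\section{Conclusion and Perspectives}

In the critical window, the tree and the cars enter the limit only through the weights $\alpha i_v+\beta a_v$ and the parameter $\tau$. In particular, a vertex with many children and a vertex with many cars play the same role there.

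Two regimes are not treated here. The first is the boundary case $\kappa=0$, $\sum_jc_j^2<\infty$, which lies outside the family of Aldous and Limic. The second is the barely supercritical phase $\eps\ll\rho_n-1\ll1$. For degrees with uniformly integrable third moments, we expect the flux in this phase to be equivalent to the value given by Theorem \ref{thm:flux} for the empirical law, but we do not prove it.

\end{document}
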